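\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RP}{\mathbb{R}\mathrm{P}^1}

\begin{document}

\title{Flexible Kokotsakis Meshes with Skew Faces: A Short Proof of the Existence Theorem for the Orthodiagonal Involutive Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Aikyn, Liu, Lyakhov, Rist, Pottmann and Michels which decides when a skew Kokotsakis mesh of elliptic orthodiagonal involutive type has a real motion. The ranges of the four central hinges lie on one circle, and the endpoints of each range belong to the two neighboring ranges. As a circle is connected, the mesh is flexible as soon as the ranges of opposite hinges overlap. This argument replaces the five cases of the original proof. The inequality in the theorem then says that the centers of two arcs are closer than the sum of their radii.
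\end{abstract}
\maketitle

\section{Introduction}

Quad meshes with rigid faces and hinged edges are attractive for deployable structures and transformable architecture, because they can change shape while covering a surface. Their building block is the mesh of $3\times3$ faces, known as a \emph{Kokotsakis mesh}. It is called \emph{skew} if the faces are allowed to be non-planar.

Most such meshes are rigid. The flexible ones are usually found by asking that a polynomial system in the dihedral angles have a curve of complex solutions. A mechanism, however, needs a curve of real solutions. The present work concerns this last step for the elliptic orthodiagonal involutive (OI) type.

\subsection{Prior work}

The first flexible meshes with planar faces are due to Sauer and Graf \cite{SG} and Kokotsakis \cite{Kok}. Stachel \cite{Sta} studied them through spherical four-bar linkages and Bricard's equation \cite{Bri}, and Izmestiev \cite{Izm} classified them over the complex numbers. Erofeev and Ivanov \cite{EI} determined the real motions for his orthodiagonal anti-involutive type. The local inequality $\nu^2>16\lambda\mu$ used below appears in their work.

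Flexible meshes with skew faces were first constructed by Nawratil \cite{Naw}. Aikyn et al.\ \cite{A} then extended the OI type to skew faces and proved the existence theorem that we consider here. The later classifications by Liu, Ouyang and Michels \cite{LOM} and by Liu \cite{Liu} work with complex solutions.

The only proof of the theorem known to us is in \cite[Appendix A]{A}. It distinguishes five cases according to the signs of the involution factors. One case follows the endpoints of an interval and a pole through a M\"obius transformation. Another uses a system of six minors to make the twists of all hinges trivial, and then computes the admissible intervals one after another.

\subsection{Our contribution}

We prove the full theorem from a single observation: when a hinge is at the end of its range, its two neighbors are strictly inside theirs. Connectedness of a circle turns this into a criterion that holds for all signs at once. The minors are never expanded, and the one remaining computation is the addition formula for the cotangent.

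The variables $w_i$, the M\"obius relations between them, and the view of intervals as arcs of $\RP$ come from \cite{A}. We reprove what we need of this. Describing ranges of motion by their dead positions is standard in kinematics, see e.g.\ \cite{MMW}. The new parts are the connectedness argument and the metric reading of the inequality. Our only external input is Izmestiev's equation for a single quadrilateral, which defines the parameters in the theorem.

\subsection{Overview}

Section~\ref{sec2} sets up the equations of a mesh. In Section~\ref{sec3} we recall the elliptic OI type and attach a circle to each mesh of this type. The existence theorem is stated and proved in Section~\ref{sec4}, which ends with its geometric meaning and an example.

\section{Configuration space of a spherical four-bar linkage}\label{sec2}

\subsection{Notations}

We keep the conventions of \cite{A} and take indices modulo $4$. The central face is $A_1A_2A_3A_4$, and \emph{hinge} $i$ is its edge $A_{i-1}A_i$. The four edges at $A_i$ span a spherical quadrilateral $Q_i$ with consecutive sides $\alpha_i,\beta_i,\gamma_i,\delta_i\in(0,\pi)$. Here $\delta_i$ comes from the central face, $\beta_i$ from the corner face, and $\alpha_i$ from the side face at hinge $2$ or $4$.

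Hinge $i$ gives a vertex of both $Q_{i-1}$ and $Q_i$. The oriented exterior angle at this vertex is called $\phi_i$ in the quadrilateral with odd index and $\psi_i$ in the other one. Since the faces are rigid,
\begin{equation}\label{twist}
\psi_i=\phi_i+\theta_i
\end{equation}
with a constant twist $\theta_i$, written $\tau_i+\zeta_i$ in \cite{A}. We put
\[
x_i=\tan\frac{\phi_i}2,\qquad y_i=\tan\frac{\psi_i}2,\qquad F_i=\tan\frac{\theta_i}2,\qquad t_i=\tan\theta_i .
\]
These take values in the circle $\RP=\mathbb R\cup\{\infty\}$. In inequalities, $|\infty|$ and $\infty^2$ mean $+\infty$.

\subsection{Orthodiagonal quadrilateral}

A spherical quadrilateral is \emph{orthodiagonal} if $\cos\alpha\cos\gamma=\cos\beta\cos\delta$. It is \emph{elliptic} if none of the sums $\alpha\pm\beta\pm\gamma\pm\delta$ is a multiple of $2\pi$.

\begin{lemma}[{\cite[Corollary 4.15]{Izm}}]\label{normal}
Let $x,y$ be the half-tangents of the exterior angles of an elliptic orthodiagonal quadrilateral at the vertices $\alpha\delta$ and $\gamma\delta$. Its configuration space is given by
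\[
\Big(x+\frac\lambda x\Big)\Big(y+\frac\mu y\Big)=\nu ,
\]
where $\lambda,\mu,\nu$ are non-zero real numbers that depend only on the sides.
\end{lemma}

An equation $uv=\nu$ is always read as $v=\nu/u$ in $\RP$. The numbers $\lambda,\mu$ are the \emph{involution factors}. The proof of the theorem does not need their values, but we record them. For $\delta\ne\pi/2$,
\begin{equation}\label{factors}
\lambda=\frac{\sin(\delta+\alpha)}{\sin(\delta-\alpha)},\qquad
\mu=\frac{\sin(\delta+\gamma)}{\sin(\delta-\gamma)},\qquad
\nu=\frac{4\cos\delta\sin\alpha\sin\gamma}{\sin(\delta-\alpha)\sin(\delta-\gamma)} .
\end{equation}
For $\delta=\pi/2$, one of $\alpha,\gamma$ equals $\pi/2$. If it is $\alpha$, then
\begin{equation}\label{factors2}
\lambda=\frac{\cos\beta+\cos\gamma}{\cos\beta-\cos\gamma},\qquad \mu=1,\qquad \nu=\frac{4\sin\gamma}{\cos\beta-\cos\gamma}.
\end{equation}
If it is $\gamma$, exchange $(\alpha,\lambda)$ with $(\gamma,\mu)$.

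\section{Composition of four-bar linkages}\label{sec3}

Let all $Q_i$ be elliptic and orthodiagonal, with parameters $\lambda_i,\mu_i,\nu_i$. Each hinge carries two involution factors $c_i,c_i'$, namely
\[
(c_1,c_2,c_3,c_4)=(\mu_1,\lambda_1,\mu_3,\lambda_3),\qquad
(c_1',c_2',c_3',c_4')=(\mu_4,\lambda_2,\mu_2,\lambda_4).
\]
With
\begin{equation}\label{wdef}
w_i=x_i+\frac{c_i}{x_i},\qquad w_i'=y_i+\frac{c_i'}{y_i},
\end{equation}
the equations of $Q_1,\dots,Q_4$ become
\begin{equation}\label{system}
w_1w_2=\nu_1,\qquad w_2'w_3'=\nu_2,\qquad w_3w_4=\nu_3,\qquad w_4'w_1'=\nu_4 .
\end{equation}
The angles $\phi_i$ place the side faces, and \eqref{system} says that the corner faces fit between them. As in \cite{A}, the mesh is therefore called \emph{flexible} if \eqref{twist}, \eqref{wdef}, \eqref{system} have a one-parameter family of solutions with all $x_i,y_i\in\RP$.

\subsection{Involutive coupling}

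The coupling at hinge $i$ is \emph{involutive} if it satisfies the appropriate column of the table
\begin{equation}\label{table}
\begin{array}{|c|c|c|}
\hline
F_i=0 & F_i\in\mathbb R\setminus\{0\} & F_i=\infty\\
\hline
c_i=c_i' & c_i=c_i'=-1 & c_ic_i'=1\\
\hline
\end{array}
\end{equation}
In particular, $c_i$ and $c_i'$ then have the same sign. Set $k_i=-c_i'$ if $F_i=\infty$ and $k_i=1$ otherwise. We define a real M\"obius transformation by
\begin{equation}\label{M}
M_i(2\tan\omega)=2k_i\tan(\omega+\theta_i),\qquad\text{that is,}\qquad M_i(w)=k_i\,\frac{2w+4t_i}{2-t_iw}.
\end{equation}

\begin{lemma}\label{hinge}
At an involutive coupling, \eqref{twist} and \eqref{wdef} imply $w_i'=M_i(w_i)$. Moreover, $w^2-4c_i$ and $M_i(w)^2-4c_i'$ have the same sign for every $w\in\RP$.
\end{lemma}

\begin{proof}
For $F_i=0$ we have $y_i=x_i$ and $M_i=\mathrm{id}$. For $F_i=\infty$ we have $y_i=-1/x_i$, so $w_i'=-c_i'w_i=M_i(w_i)$, and $M_i(w)^2-4c_i'=(c_i')^2(w^2-4c_i)$. Otherwise $c_i=c_i'=-1$, so both expressions are positive, and $w_i=2\tan(\phi_i+\frac\pi2)$, $w_i'=2\tan(\psi_i+\frac\pi2)$.
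\end{proof}

\subsection{Matching of the couplings}

Substituting $w_i'=M_i(w_i)$ in \eqref{system} and eliminating $w_2,w_4$ leaves
\begin{equation}\label{halves}
M_2(\nu_1/w_1)\,M_3(w_3)=\nu_2,\qquad M_4(\nu_3/w_3)\,M_1(w_1)=\nu_4 .
\end{equation}
Each of these equations defines a M\"obius transformation $w_1\mapsto w_3$.

\begin{definition}[\cite{A}]\label{OI}
A skew Kokotsakis mesh is of \emph{elliptic OI type} if
\begin{enumerate}
\item all $Q_i$ are elliptic and orthodiagonal;
\item all four couplings are involutive;
\item the two equations \eqref{halves} define the same transformation.
\end{enumerate}
\end{definition}

To compare with the wording of \cite{A}, clear denominators in \eqref{halves}. The coefficients of $w_1w_3,\,w_1,\,w_3,\,1$ form the rows of
\[
N=\begin{pmatrix}
2(4t_2+\nu_2t_3)&4(4t_2t_3-\nu_2)&\nu_1(4-\nu_2t_2t_3)&2\nu_1(\nu_2t_2+4t_3)\\
2(\nu_4t_1+4t_4)&\nu_3(4-\nu_4t_1t_4)&4(4t_1t_4-\nu_4)&2\nu_3(4t_1+\nu_4t_4)
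\end{pmatrix}.
\]
So condition 3 is the vanishing of the six $2\times2$ minors of $N$, which is how it is stated there. Infinite parameters are included. If some $F_i=\infty$, replace $\nu_2,\nu_4$ in $N$ by $\nu_2/(k_2k_3)$ and $\nu_4/(k_1k_4)$. If $t_i=\infty$, divide its row by $t_i$ and pass to the limit.

\begin{lemma}\label{circle}
For a mesh of elliptic OI type, let $S\subset(\RP)^8$ be the set of solutions $(w_i,w_i')$ of \eqref{system} and $w_i'=M_i(w_i)$, $i=1,\dots,4$. Then each coordinate is a homeomorphism from $S$ onto the circle $\RP$.
\end{lemma}

\begin{proof}
The eight equations relate consecutive members of the cycle $w_1,w_2,w_2',w_3',w_3,w_4,w_4',w_1'$ by real M\"obius transformations. By condition 3, the two ways from $w_1$ to $w_3$ agree. Hence any one coordinate can be chosen freely, and it determines the others continuously.
\end{proof}

\section{Elliptic orthodiagonal involutive type}\label{sec4}

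\subsection{Existence}

From now on the mesh is of elliptic OI type. We define the \emph{range} of hinge $i$ as
\[
U_i=\{\,w_i^2>4c_i\,\}=\{\,(w_i')^2>4c_i'\,\}\subset S .
\]
The two descriptions agree by Lemma~\ref{hinge}. If $c_i<0$, then $U_i=S$. If $c_i>0$, then $U_i$ is a non-empty open arc, and equality holds in both descriptions exactly at its two endpoints.

\begin{lemma}\label{ranges}
The mesh is flexible if and only if $U_1\cap U_2\cap U_3\cap U_4\ne\varnothing$.
\end{lemma}

\begin{proof}
By Lemma~\ref{hinge}, a real solution amounts to a point of $S$ together with a root $x_i\in\RP$ of $x_i+c_i/x_i=w_i$ for each $i$. There are two such roots over $U_i$, one over each endpoint of $U_i$, and none elsewhere. If the ranges intersect, they share an arc on which all $w_i$ are finite, and the quadratic formula gives a one-parameter family. If they do not, every real solution lies over one of at most eight endpoints, so there are only finitely many.
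\end{proof}

The \emph{conditions for local existence} of \cite{A} require, for every $i$, that
\begin{equation}\label{local}
\lambda_i<0,\qquad\text{or}\qquad\mu_i<0,\qquad\text{or}\qquad\nu_i^2>16\lambda_i\mu_i .
\end{equation}

\begin{lemma}\label{ends}
Under \eqref{local}, every endpoint of $U_i$ lies in $U_{i-1}\cap U_{i+1}$.
\end{lemma}

\begin{proof}
Let $j=i\pm1$. One equation of \eqref{system} has the form $uv=\nu$ with $u\in\{w_i,w_i'\}$ and $v\in\{w_j,w_j'\}$. Let $a,b$ be the involution factors belonging to $u,v$. At an endpoint of $U_i$ we have $u^2=4a>0$. If $b<0$, then $U_j=S$. Otherwise \eqref{local} gives $v^2=\nu^2/(4a)>4b$.
\end{proof}

\begin{theorem}[Global existence, \cite{A}]\label{main}
Consider a skew Kokotsakis mesh of elliptic OI type that satisfies \eqref{local}.
\begin{itemize}
\item[(a)] If $\lambda_i<0<\mu_i$ for all $i$, it is flexible if and only if
\begin{equation}\label{ineqa}
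t_2=0\quad\text{or}\quad 16\sqrt{\mu_1\mu_2}-|\nu_1\nu_2|<\frac{4|\nu_2|\sqrt{\mu_1}+4|\nu_1|\sqrt{\mu_2}}{|t_2|}.
\end{equation}
\item[(b)] If $\mu_i<0<\lambda_i$ for all $i$, it is flexible if and only if
\begin{equation}\label{ineqb}
t_3=0\quad\text{or}\quad 16\sqrt{\lambda_2\lambda_3}-|\nu_2\nu_3|<\frac{4|\nu_3|\sqrt{\lambda_2}+4|\nu_2|\sqrt{\lambda_3}}{|t_3|}.
\end{equation}
\item[(c)] For all other signs of the $\lambda_i,\mu_i$, it is flexible.
\end{itemize}
A fraction with denominator $\infty$ is read as $0$.
\end{theorem}

\begin{proof}
Put $U_{13}=U_1\cap U_3$ and $U_{24}=U_2\cap U_4$. If these open sets are both non-empty, they meet. This is clear when $U_{13}=S$. Otherwise $U_{13}$ has a boundary point, because $S$ is connected. That point is an endpoint of $U_1$ or $U_3$, so by Lemma~\ref{ends} the set $U_{24}$ is a neighborhood of it and meets $U_{13}$. By Lemma~\ref{ranges},
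\begin{equation}\label{criterion}
\text{the mesh is flexible}\iff U_{13}\ne\varnothing\ \text{ and }\ U_{24}\ne\varnothing .
\end{equation}

The set $U_{13}$ contains all endpoints of $U_2$ and $U_4$, and it is non-empty if $U_1$ or $U_3$ is all of $S$. So it can be empty only if $c_2,c_4<0<c_1,c_3$, which are the signs in (a). Likewise, $U_{24}$ can be empty only for the signs in (b). This proves (c).

In (a) it remains to decide whether $U_1$ meets $U_3$. The first two equations of \eqref{system} give
\[
U_1=\{|w_2|<2r\},\quad U_3=\{|w_2'|<2s\},\qquad\text{where}\quad r=\frac{|\nu_1|}{4\sqrt{\mu_1}},\quad s=\frac{|\nu_2|}{4\sqrt{\mu_2}} .
\]
If $t_2=0$, both sets contain the point $w_2=w_2'=0$. Otherwise $k_2=1$, and by \eqref{M} we can parametrize $S$ by $w_2=2\tan\omega$, $w_2'=2\tan(\omega+\theta_2)$ with $\omega\in\mathbb R/\pi\mathbb Z$. Then $U_1,U_3$ are open arcs of radii $\arctan r$ and $\arctan s$. Their centers $0$ and $-\theta_2$ are at distance $\arctan|t_2|\in(0,\frac\pi2]$. The arcs meet if and only if
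\begin{equation}\label{arcs}
\arctan|t_2|<\arctan r+\arctan s .
\end{equation}
Since the cotangent decreases on $(0,\pi)$, this is equivalent to $(1-rs)/(r+s)<1/|t_2|$. Multiplying by $16\sqrt{\mu_1\mu_2}\,(r+s)$ gives \eqref{ineqa}.

In (b) we have $U_4=\{|w_3|<2r\}$ and $U_2=\{|w_3'|<2s\}$, now with $r=|\nu_3|/(4\sqrt{\lambda_3})$ and $s=|\nu_2|/(4\sqrt{\lambda_2})$. The same argument at hinge $3$ gives \eqref{ineqb}.
\end{proof}

\subsection{Geometric properties}

The following remarks are not needed for the proof.

\begin{remark}
Hypothesis \eqref{local} holds for all admissible side lengths. Indeed, \eqref{factors} with orthodiagonality, respectively \eqref{factors2}, shows that $\nu^2-16\lambda\mu$ equals
\[
\Big(\frac{4\sin\beta\sin\delta\cos\delta}{\sin(\delta-\alpha)\sin(\delta-\gamma)}\Big)^2,\qquad\text{respectively}\qquad\Big(\frac{4\sin\beta}{\cos\beta-\cos\gamma}\Big)^2 .
\]
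This positivity is the orthodiagonal case of an inequality in \cite[Remark 1]{Liu}.
\end{remark}

\begin{remark}
In case (a) with $t_2\ne0$, table \eqref{table} gives $\lambda_1=\lambda_2=-1$. By \eqref{factors} and \eqref{factors2}, this forces $\alpha_j=\beta_j=\pi/2$ and $\nu_j^2/(16\mu_j)=\sin^2\gamma_j/(\sin^2\delta_j-\sin^2\gamma_j)$ for $j=1,2$. Hence \eqref{arcs} reads
\[
\arctan|t_2|<\arcsin\frac{\sin\gamma_1}{\sin\delta_1}+\arcsin\frac{\sin\gamma_2}{\sin\delta_2}.
\]
The two terms on the right are the amplitudes with which $Q_1$ and $Q_2$ let their common hinge swing. Together they must exceed the twist of that hinge, taken modulo $\pi$.
\end{remark}

\noindent\textbf{Example.} Take $\alpha_i=\beta_i=\delta_i=\pi/2$ and $\gamma_i=\pi/12$ for all $i$. Let $\theta_1=\theta_3=0$ and $\theta_2=-\theta_4=\theta\in(0,\pi/2)$. Then $\lambda_i=-1$, $\mu_i=1$, all $\nu_i$ are equal, and the two rows of $N$ are opposite. These data are of elliptic OI type for every $\theta$, and they give a flexible mesh exactly when $\theta<\pi/6$. So both outcomes in (a) occur.

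\section{Conclusion}

For a mesh of elliptic OI type, the local conditions make each hinge range contain the endpoints of its neighbors. Connectedness then leaves only one possible obstruction to a real motion, namely two disjoint ranges at opposite hinges. This can happen only for alternating signs, and the inequalities of \cite{A} express that the two arcs overlap.

\end{document}
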